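\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate, palatino}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\V}{{\mathrm{V}}}
\newcommand{\Cu}{{\mathrm{Cu}}}
\newcommand{\Her}{{\mathrm{Her}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\Cs}{{C$^*$-algebra}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The Corona Factorization Property beyond real rank zero]{The Corona Factorization Property and proper infiniteness beyond real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

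\begin{abstract}
Ortega, Perera and R\o rdam proved that, in a $\sigma$-unital \Cs{} of real rank zero with the Corona Factorization Property, a full projection is properly infinite as soon as one of its multiples is. We prove this with real rank zero replaced by any one of the following conditions: the corner of the projection has finite real rank, or is locally approximated by subalgebras of finite real rank; the Cuntz semigroup is almost divisible, or merely uniformly decomposable; the Cuntz semigroup is generated by projections. A simple \Cs{} with the Corona Factorization Property that meets one of these conditions is therefore stably finite or purely infinite.

Behind these results is a criterion that assumes nothing about real rank or divisibility. All full elements over a unital properly infinite \Cs{} are properly infinite if and only if the algebra has both the Corona Factorization Property and Kirchberg's squeezing property.
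\end{abstract}
\maketitle

\section*{Introduction}

\noindent
The Corona Factorization Property (CFP) comes from the work of Elliott, Kucerovsky and Ng on absorbing extensions, \cite{EK}, \cite{KN}. It asks that all full projections in the multiplier algebra of $A\otimes\cK$ be properly infinite, and it is among the weakest regularity conditions in use for a \Cs{} $A$. One would like to know whether it already excludes the phenomenon discovered by R\o rdam in \cite{Ro2}, that a simple \Cs{} can be neither stably finite nor purely infinite. R\o rdam's nuclear example fails the CFP, \cite[Theorem~5.8]{BP}.

For real rank zero the answer is known. Ortega, Perera and R\o rdam showed in \cite{OPR1} that a $\sigma$-unital \Cs{} $A$ of real rank zero has the CFP precisely when its projection monoid $\V(A)$ does, and that a full projection in such an algebra is then properly infinite whenever a multiple of it is. The resulting dichotomy for simple algebras had been found earlier by Zhang. The CFP cannot be omitted: An, Gong and Liu, \cite[Theorem~B]{AGL}, have constructed a simple nuclear \Cs{} of real rank zero with a finite projection $e$ such that $e\oplus e$ is properly infinite.

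Less is known about omitting real rank zero. The CFP of any $\sigma$-unital \Cs{} can be read off from its Cuntz semigroup, \cite{OPR2}. It is asked in that paper whether the CFP implies property (Q), which says that an element is the largest one in the semigroup if one of its multiples is. Positive answers are available under a stronger comparison hypothesis, $\omega$-comparison (see \cite{OPR2} and \cite{BP}), and under a splitting hypothesis on the central sequence algebra, \cite[Proposition~6.6]{KR3}. The argument of \cite{OPR1} depends on the refinement property of $\V(A)$. Bosa and Petzka, \cite{BP}, gave simple abstract Cuntz semigroups with the CFP for which the dichotomy fails, so the usual semigroup axioms are no substitute for refinement.

We show that real rank zero can nevertheless be relaxed considerably. Let $p$ be a projection in $A$ with a properly infinite multiple, and suppose that $pAp$ has the CFP. We prove that $p$ is properly infinite, as is every full element over $pAp$, in each of three cases (Theorem~\ref{thm:main}). In the first, $pAp$ has \emph{finite} real rank. It is even enough that $pAp$ be locally approximated by subalgebras of finite real rank, with no common bound on their ranks. In the second, the Cuntz semigroup is \emph{uniformly decomposable}: each element dominates a sum of two elements, each of which accounts for a fixed fraction of it. Every almost divisible Cuntz semigroup is of this kind. In the third, every Cuntz class is a supremum of classes of projections; here the description of the CFP by $\V(A)$ also remains valid. The first and the third case each contain the theorem of \cite{OPR1}. The second shows that the semigroup $[0,1]\cup\{\infty\}$ of Bosa and Petzka is not the Cuntz semigroup of a unital \Cs.

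We also determine exactly what has to be added to the CFP. A unital properly infinite \Cs{} has property (Q) if and only if it has the CFP and Kirchberg's \emph{squeezing property}, which says that every element $c$ admits isometries $s,t$ with $\|s^*ct\|$ arbitrarily small (Theorem~\ref{thm:criterion}). We have not been able to decide whether squeezing follows from the CFP in this setting, so the dichotomy for arbitrary simple \Cs s with the CFP is left open.

The last step of our proof, which splits an element repeatedly and then sums the pieces by the CFP, is taken from \cite{OPR1}. The splitting itself is obtained differently, by perturbing operators and applying the CFP to a sequence of Schur complements. The squeezing property is from \cite{Ki}, and it is a relative of the matrix diagonalization that defines strong pure infiniteness in \cite{KR2}. The use of halving to remove a multiplicity goes back to the work on weak pure infiniteness in \cite{KR2} and \cite{BK}; see also \cite{TV}. The recent preprint \cite{OAI} proves that purely infinite \Cs s are strongly purely infinite, and that exact weakly purely infinite \Cs s are purely infinite. Those results start from a uniform bound on multiplicities, which is not available here, and we do not use them.

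The paper is arranged as follows. Section~1 collects facts on Cuntz comparison. In Section~2 we show that each of our three hypotheses yields a dense set of elements that are full with a uniform constant. In Section~3 the CFP is used to lower that constant to one, and squeezing and splitting are deduced. Section~4 provides the converse needed for the criterion, and the main results are assembled in Section~5.

\section{Preliminaries}

We regard a \Cs{} $A$, and all rectangular matrices over $A$, as lying in $A\otimes\cK$. For self-adjoint $h$ we write $h_+$ for its positive part, and for positive $a$ we write $\Her(a)$ for the hereditary subalgebra that it generates. If $b\in M_m(A)$, then $\Tr(b)=b_{11}+\cdots+b_{mm}\in A$.

For positive $a,b\in A\otimes\cK$, the relation $a\precsim b$ means that $r_n^*br_n\to a$ for some sequence $\{r_n\}$. On projections it agrees with Murray--von Neumann subequivalence. The associated classes $\cl{a}$ form the Cuntz semigroup $\Cu(A)$. For an arbitrary $x\in A\otimes\cK$ we put $\cl{x}=\cl{x^*x}$. Increasing sequences in $\Cu(A)$ have suprema, and $y'\ll y$ means that every increasing sequence with supremum at least $y$ has a term that is at least $y'$. Both suprema and $\ll$ are compatible with addition, and $\cl{p}\ll\cl{p}$ for every projection $p$, see \cite{CEI}.

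A non-zero $y\in\Cu(A)$, or an element representing it, is \emph{properly infinite} if $2y\le y$. A unital \Cs{} is properly infinite if its unit is. It then contains an infinite sequence of isometries with mutually orthogonal ranges.

\begin{lem}\label{lem:cuntz}
Let $x,y\in A\otimes\cK$, let $a,b\in(A\otimes\cK)_+$, and let $\eta>0$.
\begin{enumerate}
\item $\cl{x^*}=\cl{x}$, $\cl{xy}\le\cl{x}$, $\cl{xy}\le\cl{y}$ and $\cl{x+y}\le\cl{x}+\cl{y}$. If $a\le b$, then $\cl{a}\le\cl{b}$.
\item If $\|a-b\|<\eta$, or if $a\precsim b$, then $(a-\eta)_+=r^*br$ for some $r\in A\otimes\cK$.
\item $\cl{(a-\eta)_+}\ll\cl{a}$, and $\cl{a}=\sup_n\cl{(a-1/n)_+}$.
\item If $h\le k$ are self-adjoint, then $\cl{h_+}\le\cl{k}$.
\item If $\cl{b_1}+\cl{b_2}\le\cl{a}$, with $b_1,b_2$ positive, then $\Her(a)$ contains orthogonal positive elements $u_1,u_2$ with $\cl{u_i}=\cl{(b_i-\eta)_+}$. A projection $q$ with $\cl{q}\le\cl{a}$ is equivalent to a projection in $\Her(a)$.
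\end{enumerate}
\end{lem}

\begin{proof}
Parts (i)--(iii) are standard, see \cite{Ro1}, \cite[Section~2]{KR2} and \cite{CEI}. Part (iv) follows from (i) and the inequality $h_+^2\le h_+^{1/2}kh_+^{1/2}$.

For (v), take $b_1$ and $b_2$ orthogonal and put $b_i'=(b_i-\eta)_+$. By (ii) there is $z=a^{1/2}r$ with $z^*z=b_1'+b_2'$, and we let $u_i=zb_i'z^*$. Likewise there is $z=a^{1/2}r$ with $z^*z=q$, and then $zz^*$ is the required projection.
\end{proof}

\begin{defi}
Let $C$ be a unital \Cs{} and let $m\in\N$. An element $y\in\Cu(C)$ is \emph{$m$-full} if $\cl{1}\le my$, and it is \emph{full} if it is $m$-full for some $m$. The same terms apply to $x\in C\otimes\cK$ through its class $\cl{x}$.
\end{defi}

\begin{lem}\label{lem:full}
Let $C$ be a unital \Cs.
\begin{enumerate}
\item An element $x\in C$ is $1$-full if and only if $axb=1$ for some $a,b\in C$.
\item If $G\in M_m(C)$ is positive and $\Tr(G)$ is invertible, then $G$ is $m$-full. Conversely, each $m$-full $y\in\Cu(C)$ dominates $\cl{G}$ for some positive $G\in M_m(C)$ with $\Tr(G)=1$.
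\item If $C$ is properly infinite, then $\cl{1}$ is the largest element of $\Cu(C)$, and a full element is properly infinite if and only if it is $1$-full.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:cuntz}~(i) and (ii). For (ii), note that $\cl{G_{ii}}\le\cl{G}$ for each $i$. Conversely, if $y=\cl{a}$ is $m$-full, then $1=\sum_{i=1}^m r_i^*ar_i$ for suitable $r_i$ by Lemma~\ref{lem:cuntz}~(ii), and $G=(r_i^*ar_j)_{i,j}$ will do. In (iii), each $\cl{(a-\eta)_+}$ lies below a multiple of $\cl{1}$, and hence below $\cl{1}$. Thus a $1$-full element equals $\cl{1}$. If $y$ is $m$-full and properly infinite, then $\cl{1}\le my\le y$.
\end{proof}

A sequence $\{x_n\}$ in $\Cu(A)$ is \emph{full} if it is increasing and, whenever $y'\ll y$ in $\Cu(A)$, the element $y'$ lies below a multiple of some $x_n$. We quote the main theorem of \cite[Section~5]{OPR2}.

\begin{theor}[Ortega, Perera, R\o rdam]\label{thm:OPR}
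Let $A$ be a $\sigma$-unital \Cs. Consider the following statement about a sequence $\{x_n\}$ in $\Cu(A)$:
\begin{quote}
if $x'\ll x_1$, $m\in\N$, and $x_n\le my_n$ for all $n$, then $x'\le y_1+\cdots+y_k$ for some $k$.
\end{quote}
The algebra $A$ has the CFP if and only if the statement holds for all full sequences. Every ideal of $A$ has the CFP if and only if it holds for all constant sequences.
\end{theor}

\noindent
Taking $x'=x_n=\cl{1}$, we see that a unital \Cs{} with the CFP satisfies
\begin{equation}\label{eq:CFP}
y_1,y_2,\dots\ \text{are $m$-full}\quad\Longrightarrow\quad y_1+\cdots+y_k\ \text{is $1$-full for some $k$.}
\end{equation}
The constant $m$ must be the same for all terms, and this is the reason for keeping track of constants in the next section.

\section{Density of full elements}

We now introduce the three hypotheses that will replace real rank zero. The CFP plays no role in this section.

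\begin{defi}
Let $A$ be a \Cs.
\begin{enumerate}
\item $\Cu(A)$ is \emph{$(2,N)$-decomposable} if, whenever $x'\ll x$ in $\Cu(A)$, there are $y_1,y_2$ with
\[
y_1+y_2\le x,\qquad x'\le Ny_1,\qquad x'\le Ny_2 .
\]
It is \emph{uniformly decomposable} if this holds for some $N\in\N$.
\item $\Cu(A)$ is \emph{generated by projections} if each of its elements is the supremum of an increasing sequence of classes of projections.
\end{enumerate}
\end{defi}

\noindent
Decomposability was introduced by Robert and R\o rdam in \cite{RR}. Recall that $\Cu(A)$ is \emph{almost divisible} if for $x'\ll x$ and $n\in\N$ there is $y$ with $ny\le x$ and $x'\le(n+1)y$. The case $n=2$ shows that it is then $(2,3)$-decomposable. If $A$ has real rank zero, then $\Cu(A)$ is generated by projections, \cite{CEI}.

A unital \Cs{} $B$ has \emph{real rank at most $n$} if every $(n+1)$-tuple of self-adjoint elements of $B$ is a limit of self-adjoint tuples $(b_0,\dots,b_n)$ for which $\sum_j b_j^2$ is invertible, \cite{BrP}.

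\begin{defi}
A unital \Cs{} $B$ is \emph{locally of finite real rank} if, for every finite set $F\subseteq B$ and every $\ep>0$, there is a C$^*$-subalgebra $B_0\subseteq B$ of finite real rank, containing $1_B$, such that each element of $F$ is within $\ep$ of $B_0$.
\end{defi}

\noindent
This class contains all unital inductive limits of \Cs s of finite real rank, however fast the ranks grow.

The next lemma raises a self-adjoint element on part of its positive spectral subspace and lowers it elsewhere. Its second hypothesis controls the region where the two movements may cancel.

\begin{lem}\label{lem:perturb}
Let $C$ be a unital \Cs, let $h\in C$ be self-adjoint, and let $\ep>0$. Let $t,u\in\Her(h_+)$ be positive elements with $\|u\|\le1$ and $ut=t$, and put $v=(1-4u)_+$. Suppose that
\[
\cl{(h-\ep)_+}\le N\cl{t},\qquad \cl{u}\le K\big(\cl{t}+\cl{v}\big),
\]
where $N,K\in\N$. Then $h'=h+2\ep(2u-1)$ is $(K+1)(N+2)$-full, and $\|h'-h\|\le2\ep$.
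\end{lem}

\begin{proof}
The norm estimate is clear. Since $t\in\Her(h_+)$ we have $tht\ge0$, so
\[
th't=tht+2\ep t^2\ge2\ep t^2 .
\]
Hence $\cl{t}\le\cl{h'}$. From $h\le\ep+(h-\ep)_+$ we obtain
\[
\ep(1-4u)\le(h-\ep)_+-h' .
\]
By Lemma~\ref{lem:cuntz}~(iv) and (i),
\[
\cl{v}\le\cl{(h-\ep)_+}+\cl{h'}\le(N+1)\cl{h'}.
\]
Finally $1\le v+4u$, and therefore
\[
\cl{1}\le\cl{v}+\cl{u}\le(K+1)\cl{v}+K\cl{t}\le(K+1)(N+2)\cl{h'}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dense1}
Let $C$ be a unital \Cs.
\begin{enumerate}
\item If $\Cu(C)$ is $(2,N)$-decomposable, then the $2(N^2+1)(N+2)$-full elements are dense in $C$.
\item If $\Cu(C)$ is generated by projections, then the $12$-full elements are dense in $C$.
\end{enumerate}
\end{prop}

\begin{proof}
An element $x$ is $2M$-full if its real part is $M$-full, because $\cl{x+x^*}\le2\cl{x}$. So it suffices to verify the hypotheses of Lemma~\ref{lem:perturb}, for every self-adjoint $h\in C$ and every $\ep>0$, with $K=N^2$ in (i) and with $K=N=1$ in (ii).

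(i). Put $h_j=(h-j\ep/4)_+$ for $0\le j\le4$, so that $\cl{h_{j+1}}\ll\cl{h_j}$. Choose $y_1,y_2$ with $y_1+y_2\le\cl{h_0}$ and $\cl{h_1}\le Ny_i$. As $\cl{h_2}\ll Ny_i$, Lemma~\ref{lem:cuntz}~(iii) and (v) give orthogonal positive elements $u_1,u_2\in\Her(h_0)$ with
\[
\cl{h_2}\le N\cl{u_1},\qquad\cl{h_2}\le N\cl{u_2}.
\]
By Lemma~\ref{lem:cuntz}~(ii) we can write $h_3=\sum_{l=1}^Nz_l^*z_l$ with $z_l\in u_1^{1/2}C$. Put $b=\sum_{l=1}^Nz_lz_l^*$. Then $b$ belongs to $\Her(h_0)$ and is orthogonal to $u_2$. Each $\cl{z_l}$ lies below both $\cl{h_3}$ and $\cl{b}$, whence
\[
\cl{h_3}\le N\cl{b},\qquad \cl{b}\le N\cl{h_3}\le N^2\cl{u_2}.
\]
Choose $\eta>0$ such that $\cl{h_4}\le N\cl{(b-\eta)_+}$. Let $t=(b-\eta)_+$ and $u=\min(b/\eta,1)$. Then $ut=t$ and $\cl{(h-\ep)_+}\le N\cl{t}$. Since $uu_2=0$, the element $v=(1-4u)_+$ satisfies $vu_2=u_2$. It follows that
\[
\cl{u}=\cl{b}\le N^2\cl{u_2}\le N^2\cl{v}.
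\]

(ii). There is a projection $q$ with $\cl{(h-\ep)_+}\le\cl{q}\le\cl{h_+}$. By Lemma~\ref{lem:cuntz}~(v) we may assume that $q\in\Her(h_+)$. Take $t=u=q$.
\end{proof}

\begin{prop}\label{prop:dense2}
Let $B$ be a unital \Cs{} of real rank at most $n$, and suppose that $C=M_m(B)$ is properly infinite. Then the $2m(n+1)$-full elements are dense in $C$.
\end{prop}

\begin{proof}
Choose $n+1$ isometries in $C$ with orthogonal ranges, and let $r_0,\dots,r_n\in M_{m,1}(B)$ be their first columns. Then $r_i^*r_j=\delta_{ij}1_B$. Given $x\in C$ and $\ep>0$, let $a_j\in B$ be the real part of $r_j^*xr_j$. Choose self-adjoint $b_j\in B$ with $\|b_j-a_j\|<\ep$ such that $\sum_jb_j^2$ is invertible, and put
\[
x'=x+\sum_{j=0}^nr_j(b_j-a_j)r_j^* .
\]
Then $\|x'-x\|<\ep$, and the real part of $r_j^*x'r_j$ is $b_j$. Hence
\[
\cl{1_C}=m\cl{1_B}\le m\sum_{j=0}^n\cl{b_j}\le2m(n+1)\cl{x'}.\qedhere
\]
\end{proof}

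\section{Squeezing and splitting}

Our next aim is to pass from $M$-full elements to $1$-full ones. We do so by Gaussian elimination. The pivots will not be invertible, so we need a version of the Schur complement that discards the small singular values of the pivot.

\begin{lem}\label{lem:schur}
Let $C$ be a unital \Cs, let $a\in M_k(C)$, $b\in M_{k,1}(C)$ and $c\in M_{1,k}(C)$, and let $\eta>0$. There is an element $e$, in the unital C$^*$-subalgebra generated by the entries of $a$, $b$ and $c$, such that
\[
\cl{(a^*a-\eta)_+}+\cl{d-e}\le\left\langle\begin{pmatrix}a&b\\c&d\end{pmatrix}\right\rangle
\qquad\text{for all }d\in C .
\]
\end{lem}

\begin{proof}
Put $h=a^*a$ and $f=(h-\eta)_+$. Let $g$ be the inverse of $\max(h,\eta)$, and put $a^\sharp=ga^*$. Since $fhg=f$, we have
\[
fa^*(1-aa^\sharp)=f(1-hg)a^*=0,\qquad(1-a^\sharp a)f=(1-gh)f=0 .
\]
With $e=c(2a^\sharp-a^\sharp aa^\sharp)b$ it follows that
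\[
\begin{pmatrix}fa^*&0\\-ca^\sharp&1\end{pmatrix}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}f&-a^\sharp b\\0&1\end{pmatrix}
=\begin{pmatrix}fhf&0\\0&d-e\end{pmatrix}.
\]
As $\cl{fhf}=\cl{f}$, the claim follows from Lemma~\ref{lem:cuntz}~(i).
\end{proof}

\begin{prop}\label{prop:onefull}
Let $C$ be a unital \Cs{} with the CFP, and let $C_0$ be a properly infinite C$^*$-subalgebra containing $1_C$. Suppose that, for some $M$, the $M$-full elements are dense in $C_0$. Then every element of $C_0$ is a limit of $1$-full elements of $C$.
\end{prop}

\begin{proof}
Let $x\in C_0$ and $\ep>0$. Choose isometries $s_1,s_2,\ldots$ in $C_0$ with orthogonal ranges, and put $x_{ij}=s_i^*xs_j$. We construct $\delta_j\in C_0$ with $\|\delta_j\|<\ep$, and $M$-full elements $y_j\in\Cu(C)$, such that the matrices
\[
X_k=(x_{ij})_{i,j\le k}+\diag(\delta_1,\dots,\delta_k)
\]
satisfy
\begin{equation}\label{eq:ind}
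y_1+\cdots+y_k\ll\cl{X_k}\qquad\text{for all }k.
\end{equation}

For $k=1$, choose $\delta_1$ so that $X_1$ is $M$-full. By Lemma~\ref{lem:cuntz}~(iii) there is an $M$-full element $y_1\ll\cl{X_1}$.

Suppose that the first $k$ terms have been found. By \eqref{eq:ind} and Lemma~\ref{lem:cuntz}~(iii) there is $\eta>0$ with
\[
y_1+\cdots+y_k\ll\cl{(X_k^*X_k-\eta)_+}.
\]
Apply Lemma~\ref{lem:schur} with this $\eta$ and with
\[
a=X_k,\qquad b=(x_{i,k+1})_{i\le k},\qquad c=(x_{k+1,j})_{j\le k}.
\]
The resulting element $e$ lies in $C_0$. By hypothesis there is $\delta_{k+1}\in C_0$ with $\|\delta_{k+1}\|<\ep$ such that $z=x_{k+1,k+1}+\delta_{k+1}-e$ is $M$-full. Choose an $M$-full element $y_{k+1}\ll\cl{z}$. Then
\[
y_1+\cdots+y_{k+1}\ll\cl{(X_k^*X_k-\eta)_+}+\cl{z}\le\cl{X_{k+1}},
\]
which completes the construction.

By \eqref{eq:CFP} and \eqref{eq:ind}, some $X_k$ is $1$-full. For this $k$ put
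\[
x'=x+\sum_{j=1}^ks_j\delta_js_j^*.
\]
Then $\|x'-x\|<\ep$. The row $S=(s_1,\dots,s_k)$ satisfies $S^*x'S=X_k$, so $x'$ is $1$-full.
\end{proof}

The constant $M$ has disappeared from the conclusion. It may therefore depend on the subalgebra, and this is what allows a local hypothesis.

\begin{corol}\label{cor:local}
Let $B$ be a unital \Cs{} which is locally of finite real rank. If $C=M_m(B)$ is properly infinite and has the CFP, then the $1$-full elements are dense in $C$.
\end{corol}

\begin{proof}
Let $x\in C$ and $\ep>0$, and take $S\in M_{1,2}(C)$ with $S^*S=1_2$. Choose a unital subalgebra $B_0\subseteq B$ of finite real rank such that $C_0=M_m(B_0)$ contains an element $x_0$ with $\|x-x_0\|<\ep$, as well as the entries of a row $S_0$ with $\|S_0^*S_0-1_2\|<1$. The entries of $S_0(S_0^*S_0)^{-1/2}$ are isometries with orthogonal ranges, so $C_0$ is properly infinite. By Propositions~\ref{prop:dense2} and \ref{prop:onefull}, $x_0$ is a limit of $1$-full elements of $C$.
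\end{proof}

\begin{defi}[Kirchberg, \cite{Ki}]
A unital \Cs{} $C$ has the \emph{squeezing property} if for every $c\in C$ and every $\ep>0$ there are isometries $s,t\in C$ with $\|s^*ct\|<\ep$.
\end{defi}

\noindent
One pair of isometries can then be made to work for any finite set. Indeed, if $s,t$ work for $c_1,\dots,c_{j-1}$ and $s',t'$ work for $s^*c_jt$, then $ss',tt'$ work for $c_1,\dots,c_j$.

\begin{lem}\label{lem:squeeze}
A unital properly infinite \Cs{} in which the $1$-full elements are dense has the squeezing property.
\end{lem}

\begin{proof}
Given $c$ and $\ep>0$, choose $c'$, $a$ and $b$ with $\|c-c'\|<\ep$ and $ac'b=1$. Let $s_1,s_2$ be isometries with orthogonal ranges, and put $f=a^*s_1$ and $g=bs_2$. Then $f^*c'g=s_1^*s_2=0$. Both $f$ and $g$ are left invertible, because
\[
(c'bs_1)^*f=1=(s_2^*ac')g.
\]
Thus $s=f(f^*f)^{-1/2}$ and $t=g(g^*g)^{-1/2}$ are isometries with $s^*c't=0$, and so $\|s^*ct\|<\ep$.
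\end{proof}

The following is the counterpart of \cite[Theorem~4.3]{OPR1}, with squeezing in place of refinement. The essential point is that the constant $m$ does not increase.

\begin{theor}\label{thm:split}
Let $C$ be a unital \Cs{} with the squeezing property, and let $y\in\Cu(C)$ be $m$-full. Then there are $m$-full elements $y_1,y_2$ with $y_1+y_2\le y$.
\end{theor}

\begin{proof}
By Lemma~\ref{lem:full}~(ii) there is a positive $G\in M_m(C)$ with $\Tr(G)=1$ and $\cl{G}\le y$. Put $\eta=1/(2m)$. Choose isometries $s,t\in C$ with $\|s^*G_{ij}t\|<\eta/m$ for all $i,j$. The matrices $S=\diag(s,\dots,s)$ and $T=\diag(t,\dots,t)$ in $M_m(C)$ then satisfy $\|S^*GT\|<\eta$.

Put $G_1=S^*GS$ and $G_2=T^*GT$. The positive matrix
\[
\begin{pmatrix}S^*\\T^*\end{pmatrix}G\begin{pmatrix}S&T\end{pmatrix}
=\begin{pmatrix}G_1&S^*GT\\T^*GS&G_2\end{pmatrix}
\]
is at distance less than $\eta$ from $G_1\oplus G_2$. By Lemma~\ref{lem:cuntz}~(ii), the elements $y_i=\cl{(G_i-\eta)_+}$ satisfy $y_1+y_2\le\cl{G}\le y$. Since $s$ and $t$ are isometries, $\Tr(G_i)=1$, and hence
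\[
\Tr\big((G_i-\eta)_+\big)\ge\Tr(G_i)-m\eta=\tfrac12 .
\]
So $y_1$ and $y_2$ are $m$-full by Lemma~\ref{lem:full}~(ii).
\end{proof}

\section{Projections below full elements}

This section shows that the density condition of Section~2 is also necessary. No hypothesis on non-full elements is available for this, so Lemma~\ref{lem:perturb} cannot be used. We work with $2\times2$ matrices instead.

Let $U$ be a \Cs{} containing $M_2$ as a unital subalgebra, and let $\sigma_1,\sigma_2,\sigma_3\in M_2$ be the Pauli matrices. These are pairwise anticommuting self-adjoint unitaries. Put
\[
E(y)=\tfrac14\Big(y+\sum_{j=1}^3\sigma_jy\sigma_j\Big),\qquad y\in U .
\]
If $U=M_2(C)$, then $E(y)=\frac12\diag(\Tr(y),\Tr(y))$. For a projection $P\in U$ define
\[
\Delta(P)=P-E(P)+\tfrac1{16}\sigma_3,\qquad
\lambda(P)=\big(P\Delta(P)P-\tfrac1{32}P\big)_+ .
\]
Note that $\Delta(P)$ is self-adjoint, that $E(\Delta(P))=0$, and that $\|\Delta(P)\|\le17/16$.

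\begin{lem}\label{lem:pauli}
There is a universal constant $L\in\N$ such that $\cl{P}\le L\cl{\lambda(P)}$ for all $U$ and $P$ as above.
\end{lem}

\begin{proof}
We first show that $\lambda(P)=0$ implies $P=0$. Suppose that $\lambda(P)=0$ and $P\ne0$. Represent $U$ faithfully and unitally on a Hilbert space $H$, and consider the self-adjoint contractions $a_j=P\sigma_jP$ on $PH$. On this space,
\[
\frac14\sum_{j=1}^3(1-a_j^2)+\frac1{16}a_3=P\Delta(P)P\le\frac1{32}.
\]
Each $1-a_j^2$ is positive, so $a_3\le1/2$. Since $a_3\ge-1$, we also get $1-a_j^2\le3/8$, that is,
\begin{equation}\label{eq:aj}
a_j^2\ge5/8,\qquad j=1,2,3 .
\end{equation}
Together these force $a_3\le-\sqrt{5/8}$.

For a unit vector $\xi\in PH$ put $t_j=(\sigma_j\xi\,|\,\xi)=(a_j\xi\,|\,\xi)$. The operator $t_1\sigma_1+t_3\sigma_3$ has norm $(t_1^2+t_3^2)^{1/2}$, and its expectation at $\xi$ is $t_1^2+t_3^2$. Hence $t_1^2\le1-t_3^2\le3/8$. As $\xi$ was arbitrary, $\|a_1\|^2\le3/8$, which contradicts \eqref{eq:aj}.

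Now let $U_0=M_2*_{\C}\C^2$ be the universal unital \Cs{} generated by a unital copy of $M_2$ and a projection $P_0$. By the first part, $P_0$ vanishes in the quotient of $U_0$ by the closed ideal generated by $\lambda(P_0)$. So the projection $P_0$ belongs to that ideal, and
\[
P_0=\sum_{l=1}^Lr_l^*\lambda(P_0)r_l
\]
for some $L\in\N$ and $r_l\in U_0$. The lemma follows by applying the unital $^*$-homomorphism $U_0\to U$ that fixes $M_2$ and sends $P_0$ to $P$.
\end{proof}

\begin{prop}\label{prop:converse}
Let $C$ be a unital properly infinite \Cs, and let $M\in\N$. Suppose that every $2$-full element of $\Cu(C)$ dominates the class of an $M$-full projection. Then the $8LM$-full elements are dense in $C$.
\end{prop}

\begin{proof}
Let $x\in C$ and $\ep>0$, and take $S\in M_{1,2}(C)$ with $S^*S=1_2$. Let $h\in M_2(C)$ be the real part of $S^*xS$, and put $D=h-E(h)$. Then $\Tr(D)=0$, so $w=(D+\ep)_+$ satisfies $\Tr(w)\ge2\ep$. Thus $w$ is $2$-full. By the hypothesis and Lemma~\ref{lem:cuntz}~(v), there is an $M$-full projection $P\in\Her(w)\subseteq M_2(C)$. We have $P(D+\ep)P=PwP\ge0$.

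Put $x'=x+32\ep\,S\Delta(P)S^*$, so that $\|x'-x\|\le34\ep$. The real part of $S^*x'S$ is $h'=h+32\ep\Delta(P)$, and
\[
D':=h'-E(h')=D+32\ep\Delta(P).
\]
It follows that
\[
PD'P\ge32\ep\big(P\Delta(P)P-\tfrac1{32}P\big),
\]
whence $\cl{\lambda(P)}\le\cl{D'}$ by Lemma~\ref{lem:cuntz}~(iv). On the other hand, $D'=\frac34h'-\frac14\sum_j\sigma_jh'\sigma_j$, so $\cl{D'}\le4\cl{h'}\le8\cl{x'}$. Lemma~\ref{lem:pauli} now gives
\[
\cl{1}\le M\cl{P}\le LM\cl{\lambda(P)}\le8LM\cl{x'}.\qedhere
\]
\end{proof}

\section{The Corona Factorization Property and proper infiniteness}

\noindent
We begin with the general criterion. By Lemma~\ref{lem:full}~(iii), its first condition is property (Q) of \cite{OPR2}.

\begin{theor}\label{thm:criterion}
The following are equivalent for a unital properly infinite \Cs{} $C$.
\begin{enumerate}
\item Every full element of $\Cu(C)$ is properly infinite.
\item $C$ has the CFP and, for some $M$, every $2$-full element of $\Cu(C)$ dominates the class of an $M$-full projection.
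\item $C$ has the CFP and, for some $M$, the $M$-full elements are dense in $C$.
\item $C$ has the CFP and the $1$-full elements are dense in $C$.
\item $C$ has the CFP and the squeezing property.
\item $C$ has the CFP and, for every $m$, each $m$-full element of $\Cu(C)$ dominates a sum of two $m$-full elements.
\end{enumerate}
\end{theor}

\begin{proof}
(i) $\Rightarrow$ (ii). By Lemma~\ref{lem:full}~(iii), every full element equals the largest element $\cl{1}$, so we can take $M=1$. If $\{x_n\}$ is a full sequence and $x_n\le my_n$ for all $n$, then some $y_n$ is full and thus dominates everything. Hence $C$ has the CFP by Theorem~\ref{thm:OPR}.

The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) $\Rightarrow$ (vi) are, in this order, Proposition~\ref{prop:converse}, Proposition~\ref{prop:onefull} with $C_0=C$, Lemma~\ref{lem:squeeze}, and Theorem~\ref{thm:split}.

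(vi) $\Rightarrow$ (i). Let $y$ be $m$-full. Starting from $z_0=y$, choose $m$-full elements $y_j,z_j$ with $y_j+z_j\le z_{j-1}$ for all $j\ge1$. Then $y_1+\cdots+y_k\le y$ for every $k$. By \eqref{eq:CFP}, $y$ is $1$-full, and so it is properly infinite.
\end{proof}

\begin{theor}\label{thm:main}
Let $A$ be a \Cs, and let $p\in A\otimes\cK$ be a projection such that $B=p(A\otimes\cK)p$ has the CFP. Assume that at least one of the following holds:
\begin{enumerate}[\rm (a)]
\item $B$ has finite real rank or, more generally, is locally of finite real rank;
\item $\Cu(B)$ is almost divisible or, more generally, uniformly decomposable;
\item $\Cu(B)$ is generated by projections.
\end{enumerate}
If some multiple $p\oplus\cdots\oplus p$ is properly infinite, then $p$ is properly infinite, and so is every full positive element of $B\otimes\cK$.
\end{theor}

\begin{proof}
Choose $m$ such that $C=M_m(B)$ is properly infinite. Then $C$ has the CFP and $\Cu(C)=\Cu(B)$. In case (a), condition (iv) of Theorem~\ref{thm:criterion} holds by Corollary~\ref{cor:local}. In cases (b) and (c), condition (iii) holds by Proposition~\ref{prop:dense1}. Hence every full element of $\Cu(B)$, and in particular $\cl{p}$, is properly infinite.
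\end{proof}

\noindent
Conditions (b) and (c) pass from $\Cu(A)$ to $\Cu(B)$, which is an order-hereditary subsemigroup of it. Condition (a) is imposed on the unital corner because stable \Cs s always have real rank at most one, \cite{BE}. If $A$ has real rank zero, then both (a) and (c) hold for every $p$. The next result therefore contains \cite[Corollary~5.15]{OPR1}.

\begin{corol}\label{cor:proj}
Let $A$ be a $\sigma$-unital \Cs, and let $p\in A$ be a projection with a properly infinite multiple. Suppose that $pAp$ is locally of finite real rank, or that $\Cu(A)$ is uniformly decomposable or generated by projections. Then $p$ is properly infinite in each of the following cases:
\begin{enumerate}
\item $A$ has the CFP and $p$ is full;
\item all ideals of $A$ have the CFP.
\end{enumerate}
\end{corol}

\begin{proof}
By Theorem~\ref{thm:main} we need only check that $pAp$ has the CFP. In case (i), $pAp$ is stably isomorphic to $A$ by Brown's theorem, \cite{Br}. In case (ii), the statement in Theorem~\ref{thm:OPR} holds for constant sequences in $\Cu(A)$, and hence for constant sequences in $\Cu(pAp)$. A second application of that theorem shows that $pAp$ has the CFP.
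\end{proof}

We call a simple \Cs{} \emph{stably finite} if its stabilization contains no infinite projection.

\begin{corol}\label{cor:simple}
Let $A$ be a $\sigma$-unital simple \Cs{} with the CFP which is not stably finite. The following are equivalent.
\begin{enumerate}
\item $A$ is purely infinite.
\item For some non-zero projection $p\in A\otimes\cK$, the corner $p(A\otimes\cK)p$ is locally of finite real rank.
\item $\Cu(A)$ is uniformly decomposable.
\item $\Cu(A)$ is generated by projections.
\item Some non-zero unital corner of $A\otimes\cK$ has the squeezing property.
\end{enumerate}
In particular, a unital simple \Cs{} of finite real rank with the CFP is stably finite or purely infinite.
\end{corol}

\begin{proof}
There is an infinite projection $q\in A\otimes\cK$, and $q$ is properly infinite by simplicity, \cite[Proposition~2.1]{Ro2}. Let $p\in A\otimes\cK$ be any non-zero projection. Then $\cl{q}\le m\cl{p}\le\cl{q}$ for some $m$, so a multiple of $p$ is properly infinite. The corner of $p$ is stably isomorphic to $A$ and hence has the CFP.

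If (ii), (iii) or (iv) holds, then Theorem~\ref{thm:main} shows that every non-zero element of $\Cu(A)$ is properly infinite, and so equals $\cl{q}$. By Lemma~\ref{lem:cuntz}~(v), every non-zero hereditary subalgebra of $A$ then contains an infinite projection, which is (i). If a corner has the squeezing property, then taking $c=1$ gives a row $S=(s,t)$ with $S^*S$ invertible. So that corner is properly infinite, and (i) follows in the same way from Theorem~\ref{thm:criterion}.

Conversely, if $A$ is purely infinite, then it has real rank zero, \cite{Zh}, and $\Cu(A)=\{0,\cl{q}\}$. This gives (ii), (iii) and (iv), while (v) follows from Theorem~\ref{thm:criterion}.
\end{proof}

Under condition (c), the other half of the main result of \cite{OPR1} survives too. Recall from that paper that $\V(A)$ has the CFP if $x_1\le y_1+\cdots+y_k$ for some $k$ whenever $x_n\le my_n$ for all $n$ and $\{x_n\}$ is a full sequence in $\V(A)$. Here full means that the sequence is increasing and that each element of $\V(A)$ lies below a multiple of some $x_n$. The proposition below is a routine consequence of Theorem~\ref{thm:OPR}, along the lines indicated for real rank zero in \cite[Section~2]{OPR2}.

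\begin{prop}
Let $A$ be a $\sigma$-unital \Cs{} whose Cuntz semigroup is generated by projections. Then $A$ has the CFP if and only if $\V(A)$ does.
\end{prop}

\begin{proof}
The natural map $\V(A)\to\Cu(A)$ preserves and reflects the order, and by hypothesis it sends full sequences to full sequences. Thus the CFP passes from $A$ to $\V(A)$ by Theorem~\ref{thm:OPR}.

Conversely, suppose that $\V(A)$ has the CFP. Let $\{x_n\}$ be a full sequence in $\Cu(A)$, let $x'\ll x_1$, and let $x_n\le my_n$ for all $n$. Write $x_n=\sup_jp_{n,j}$, where the $p_{n,j}$ are classes of projections, increasing in $j$. Choose $p_n=p_{n,j(n)}$ recursively so that $p_1\ge x'$, $p_n\ge p_{n-1}$, and $p_n\ge p_{i,j}$ for all $i,j<n$. Each class of a projection lies below a multiple of some $x_i$, and hence below a multiple of some $p_{i,j}$. So $\{p_n\}$ is full in $\V(A)$. Since $p_n\ll my_n$, there are classes of projections $q_n\le y_n$ with $p_n\le mq_n$. For some $k$ we then have
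\[
x'\le p_1\le q_1+\cdots+q_k\le y_1+\cdots+y_k,
\]
and $A$ has the CFP by Theorem~\ref{thm:OPR}.
\end{proof}

Theorem~\ref{thm:main} has no analogue for abstract semigroups. Consider $S=[0,1]\cup\{\infty\}$ with its usual order, where a sum is declared to be $\infty$ when it exceeds $1$. This is one of the examples of Bosa and Petzka, \cite[Section~4]{BP}, who left open whether their examples come from \Cs s.

\begin{prop}
No unital \Cs{} has Cuntz semigroup isomorphic to $S$.
\end{prop}

\begin{proof}
Suppose that $\Cu(A)\cong S$ with $A$ unital. The only non-zero $x\in S$ with $x\ll x$ is $\infty$, so $A$ is properly infinite. If $\{x_n\}$ is a full sequence and $x_n\le my_n$, then the $y_n$ are eventually bounded away from zero, and a finite sum of them is $\infty$. Hence $A$ has the CFP. Moreover $S$ is $(2,2)$-decomposable, since $x=x/2+x/2$ for $x\le1$ and $\infty=\infty+\infty$. By Theorem~\ref{thm:main}, every full element of $S$ is properly infinite. But $1/2$ is full and is not properly infinite.
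\end{proof}

\noindent
We do not know whether the hypotheses (a)--(c) can be removed from Theorem~\ref{thm:main} altogether. By Theorem~\ref{thm:criterion}, this amounts to asking whether every unital properly infinite \Cs{} with the CFP has the squeezing property. By Corollary~\ref{cor:simple}, a simple counterexample would have infinite real rank in every non-zero unital corner, and its Cuntz semigroup would fail to be $(2,N)$-decomposable for every $N$.

\end{document}
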